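# Sharp and simultaneous false discovery control for paths in local graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Conclusions drawn from an estimated local graph usually rest on many overlapping paths. The existing guarantee for pathwise feature selection (PFS) covers a single path and requires independent tests along it. We give guarantees for whole collections of paths, with and without independence. When edges are tested independently, every monotone rule that uses $q$-values at most $c$ has positive false discovery rate at most $1-(1-c)^r$ at radius $r$. This bound is optimal even when the *sum* of the $q$-values along each path is held below $c$. We then construct a procedure that controls the false discovery rate in finite samples for every fixed graph, with no independence assumption and no sample splitting. In Gaussian models it attains the information-theoretic detection threshold. Procedures that rely only on marginally valid $p$-values need twice as many samples.

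## 1. Introduction

Graphical models are often fitted in order to understand a few variables, such as a clinical outcome and its markers. The useful output is then a set of paths leading away from these targets. The paths share edges, they are chosen after looking at the data, and all their tests use the same sample. An error guarantee should allow for all three facts.

Melikechi, Dunson, Melikechi and Miller [1] formalized this problem and introduced PFS, which extends a path while the sum of its $q$-values stays below a threshold. Their main theorem [1, Theorem S3.2] assumes Storey's two-group model [2] at each node and independent tests along a given path. It bounds the probability that this path is false, given that each of its tests rejects, by the sum of its $q$-values. They point out that the theorem says nothing about collections of paths and may fail under dependence. They also doubt that Storey's identity extends to paths with common edges.

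Related methods fall into three groups. Hierarchical procedures test families of hypotheses on a fixed tree, or filter a rejection set [3–5]. Graphical methods control the false discovery rate (FDR) over all edges [6], or over subgraphs under asymptotic sparsity and dependence conditions [7]. Procedures based on e-values allow arbitrary dependence [8,9] but, as we show, must pay for all pairs of variables even when only a small neighborhood matters.

We first determine what $q$-values can guarantee. We prove an optimal bound for collections of paths and for the local graph (Theorem 1), of which the single-path bound of [1] is a consequence. The bound needs joint independence, and the hypotheses of [1] alone give no bound at all for collections.

We then remove independence and the two-group model by changing the selection rule (Theorem 2). The new rule limits the share of reported paths that may rest on one edge, and sets this limit from data that omit the edge's far endpoint. It is asymptotically optimal in Gaussian models (Theorems 3 and 4). Formal statements and proofs are in the Supplementary information.

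## 2. Results

**2.1. Error rates for local graphs.** Let $G=(V,E)$ be the conditional independence graph of $X_1,\dots,X_p$, and let $V_0$ be the set of targets. Write $B_r(V_0)$ for the nodes within distance $r$ of $V_0$, and $E_r(V_0)$ for the edges with an endpoint in $B_{r-1}(V_0)$. A *path* is a sequence of distinct nodes starting in $V_0$. It is *true* if all its steps are edges of $G$. A reported edge counts as true only if it lies in $E_r(V_0)$.

For a reported set $R$ of paths or edges, $\mathrm{FDP}(R)$ is the fraction that is false, with $\mathrm{FDP}(\emptyset)=0$. We write $\mathrm{FDR}=\mathbb E[\mathrm{FDP}]$ and $\mathrm{pFDR}=\mathbb E[\mathrm{FDP}\mid R\ne\emptyset]$.

**2.2. Collections of paths.** Suppose that different pairs of nodes are tested independently and that each pair carries $m$ $q$-values. Thus $m=1$ for a symmetric statistic, and $m=2$ when both endpoints are regressed. The two regressions may be arbitrarily dependent.

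Consider any rule that accepts a path when its $q$-values are small enough and never uses a value above $c$. Theorem 1 shows that

$$\mathrm{pFDR}\le 1-(1-\theta)^r,\qquad \theta=\frac{mc}{1+(m-1)c}. \tag{1}$$

This holds for the accepted paths of length at most $r$, however they overlap, and also for their edges. The tests need not be identically distributed. For $m\geq 2$ we assume that the prior probability of each edge is at most $1-\theta$.

Under the hypotheses of [1], the single-path error is exactly $1-\prod_s(1-q_s)$. With a symmetric statistic and a common threshold, Storey's identity extends exactly to overlapping paths (Proposition 1).

**2.3. What the path threshold controls.** One might expect that accepting paths whose $q$-values sum to at most $c$ gives error at most $c$. It does not. Bound (1) is best possible for this rule (Proposition 2), so the worst-case error is about $mrc$ for small $c$.

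For $r=3$ and $c=0.2$, an accepted path is false with probability $3/7$ in a model that meets every hypothesis of [1]. This does not contradict their theorem, which conditions on a separate threshold for each edge. For $m=1$, the largest path threshold that guarantees level $\alpha$ is $1-(1-\alpha)^{1/r}$.

Independence along each path is also too weak for collections. Under the hypotheses of [1], the pFDR can be arbitrarily close to one while all reported $q$-values are arbitrarily small (Proposition 3).

**2.4. Control without independence.** Now let $G$ be fixed. We test the step $(j,k)$ by regressing the *far* endpoint $X_k$ on the other variables. Regression $p$-values are ordinarily valid given the design, so the resulting $P_{jk}$ stays valid however the other columns of the data are used.

We use those columns to compute weights $v^k_j\geq 0$, with $\sum_jv_j^k\le1$, that concentrate on nodes near the targets. The step $(j,k)$ receives the *capacity*

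$$C_{jk}=\alpha\,v^k_j\,f(P_{jk})/p, \tag{2}$$

where $f\geq 0$ is nonincreasing and $\int_0^1f\le1$. A collection of paths is *feasible* if the fraction of its paths using any step is at most that step's capacity. Theorem 2 shows that

$$\mathbb E\Big[\max_{\Gamma\text{ feasible}}\mathrm{FDP}(\Gamma)\Big]\le\alpha. \tag{3}$$

The analyst may therefore choose any feasible collection after seeing the data. Algorithm 1 finds a large one.

Applying (3) to single paths gives a direct counterpart of the theorem in [1]. Give the step $(j,k)$ the score $p/(v_j^kf(P_{jk}))$. With probability at least $1-\alpha$, *every* path whose *largest* score is at most $\alpha$ is true.

> **Algorithm 1** (Path selection with capacities)
>
> **Input:** data, targets $V_0$, length $r$, level $\alpha$.
>
> 1. For each $k$, compute the weights $v^k$ without column $k$ (Methods).
> 2. Compute the capacities (2).
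> 3. For $N$ decreasing from the number of length-$r$ paths to $1$, start from the empty collection and scan these paths. Keep a path if, after adding it, no step $(j,k)$ is used by more than $C_{jk}N$ kept paths. Stop as soon as $N$ paths are kept.
>
> **Output:** the kept paths, or $\emptyset$ if no $N$ succeeds.

**2.5. Optimal signal strength.** Consider $n\gg p$ Gaussian observations, where the target is the root of a $d$-ary tree with partial correlations close to $\rho$. Theorem 4 shows that the threshold for recovering paths is

$$n\rho^2=2\log(p/d).$$

Above it, Algorithm 1 recovers almost all paths with vanishing FDR. Below it, no procedure can. For fixed $d$ and $r\geq2$, a procedure whose validity rests only on marginally valid $p$-values needs $n\rho^2\ge(4-o(1))\log p$. Theorem 3 extends the positive result to graphs other than trees.

## 3. Discussion

The results separate two roles of independence. It is needed if $q$-values alone are to certify a collection of paths, and (1) is then the exact price. It is not needed for pathwise control as such, and dropping it costs nothing in the leading constant of the Gaussian detection threshold.

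Some limits remain. As in [1], Theorem 1 concerns exact $q$-values rather than estimates of them. It covers path sums formed from forward $q$-values, or from the minimum over both directions. It does not cover the intermediate version in Algorithm 1 of [1], where the minimum runs over whichever regressions have been performed. Our optimality result is asymptotic and requires $p=o(n)$. We report no numerical experiments.

## Methods

**Description of Algorithm 1.** We take $f(t)=\kappa t^{\kappa-1}$ with $\kappa=1/\log p$, for $p\geq3$. To compute $v^k$, delete column $k$ and regress each remaining $X_i$ on the others. Let $\mathrm{rk}^k_i(l)$ be the rank of the $p$-value of $l$ in that regression, with ties broken by label.

Run a random walk that starts at a uniformly chosen target and moves from $i$ to $l$ with probability $1/(h\,\mathrm{rk}^k_i(l))$, where $h=\sum_{i=1}^p1/i$. The walk is killed if it starts at $k$, and at each step with the leftover probability. Let $v^k_j$ be the probability that it is at $j$ at time $s$, averaged over $s=0,\dots,r-1$.

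For any path $(j_0,\dots,j_s)$ with $1\le s\le r$ and $j_s=k$,

$$v^k_{j_{s-1}}\ge\frac1{r|V_0|}\prod_{t=1}^{s-1}\frac1{h\,\mathrm{rk}^k_{j_{t-1}}(j_t)}. \tag{4}$$

Lowering capacities preserves (3), so one may use the right side of (4) along explored paths only. For fixed $r$ the algorithm runs in polynomial time. To estimate the local graph, scan paths of length at most $r$ and keep at most one path for each last edge.

**Discussion of Theorem 2.** Conditional validity is a property of each test separately. It holds for the $t$-test whenever $X_k$ follows a Gaussian linear model given the other variables, and for exact conditional tests in exponential families.

For Gaussian data with $p>n$ and degrees at most $D<n-1$, one may use the largest $t$-test $p$-value for $j$ over adjustment sets of size at most $D$. This is valid because, under the null, one of these sets is the neighborhood of $k$. When only nodewise FDR control is available, Theorem 2(b) applies.

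**Relation to earlier techniques.** The proof of Theorem 1 replaces one variable at a time, as in Lindeberg's method. Error inflation when lists of discoveries are intersected is known in replicability analysis [10].

Feasibility is a path version of self-consistency [11] and falls within the e-closure framework [9]. The function $f$ is a standard calibrator [12], and Theorem 2(b) uses the conversion of selections into e-values [13]. Computing weights from data on which a test may condition is the idea behind cross-weighting [14] and conditional calibration [15]. Conditioning on the other columns is also used in [6]. The threshold $2\log(p/d)$ is familiar from sparse normal means [16].

---

# Supplementary information

## S1. Collections of paths: Theory

**S1.1. Storey's $q$-values.** Let $H\in\{0,1\}$ indicate that an edge is present, and let $T$ be its test statistic, with small values significant. Put

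$$\pi(t)=\mathbb P(H=0\mid T\le t),\qquad q(t)=\inf_{s\ge t}\pi(s),$$

where $s$ ranges over values with $\mathbb P(T\le s)>0$. When the pairs $(T_j(k),H_j(k))$ at a node $j$ are iid over $k$, $q$ is Storey's $q$-value [2]. The hypotheses of [1] are this iid assumption at each node, together with independence of the pairs along a path.

**Lemma 1.** *The variable $Q=q(T)$ satisfies $\mathbb P(H=0,Q\le u)\le u\,\mathbb P(Q\le u)$ for all $u\geq 0$.*

*Proof.* Since $q$ is nondecreasing, $I=\{t:q(t)\le u\}$ is a lower interval, which we may assume is nonempty. Choose a nondecreasing sequence $t_n\in I$ such that each point of $I$ is at most some $t_n$. Choose $s_n\ge t_n$ with $\pi(s_n)\le u+1/n$.

If $t\notin I$, then $q(t)>u+1/n$ for large $n$, which forces $s_n<t$. Hence $1\{T\le s_n\}\to1\{T\in I\}$. Let $n\to\infty$ in $\mathbb P(H=0,T\le s_n)\le(u+1/n)\mathbb P(T\le s_n)$. ∎

**S1.2. Monotone rules.** Each potential edge $e$ has a status $H_e\in\{0,1\}$, scores $Q_e=(Q_e^1,\dots,Q_e^m)\in[0,\infty]^m$, and a cap $c_e\in[0,1)$. Put $\theta_e=mc_e/(1+(m-1)c_e)$. We assume:

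- **(A1)** The vectors $(H_e,Q_e)$ are independent over $e$.
- **(A2)** $\mathbb P(H_e=0,Q^i_e\le u)\le c_e\,\mathbb P(Q^i_e\le u)$ for all $i$ and all $u\le c_e$.
- **(A3)** Either $m=1$, or $\mathbb P(H_e=1)\le1-\theta_e$ for all $e$.

By Lemma 1, $q$-values satisfy (A2) for every cap.

Let $\mathcal P$ be a family of walks, none of which repeats an edge. For each $\gamma\in\mathcal P$ and each choice $\sigma$ of one score per edge, fix a Borel set $D_{\gamma,\sigma}\subseteq\prod_{e\in\gamma}[0,c_e]$ that is closed under decreasing coordinates. A *monotone rule* accepts $\gamma$ if $(Q_e^{\sigma(e)})_{e\in\gamma}\in D_{\gamma,\sigma}$ for some $\sigma$.

Each walk has a fixed *label*, and the rule reports the set $R$ of labels of accepted walks. A label is true if it belongs to a true walk in $\mathcal P$. Labeling a path by itself gives the FDP of paths. Labeling walks from $V_0$ of length at most $r$ by their last edge gives the FDP of the local graph.

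Thresholds on single scores and on sums are monotone rules. The forward rule has one nonempty $D_{\gamma,\sigma}$ for each $\gamma$, and the minimum rule uses the same set for all $\sigma$. The fixed-threshold estimators of [1] are covered by scoring a rejection as $0$ and a non-rejection as $\infty$, with caps at least the pFDR of the tests.

**Theorem 1.** *Under (A1)–(A3), every monotone rule with $\mathbb P(R\neq\emptyset)>0$ satisfies*

$$\mathbb E[\mathrm{FDP}(R)\mid R\ne\emptyset]\le1-\Lambda,\qquad \Lambda=\min_{\gamma\in\mathcal P}\prod_{e\in\gamma}(1-\theta_e).$$

*Proof.* Let $K$ be the number of labels of walks that are both accepted and true, and put

$$\Phi=\Lambda\,1\{R\ne\emptyset\}-\frac K{\max(|R|,1)}.$$

Since $(1-\mathrm{FDP})1\{R\ne\emptyset\}\ge K/\max(|R|,1)$, it suffices to show that $\mathbb E\Phi\le0$.

*Reduction.* We may assume that $a_e:=\mathbb P(H_e=1)\le1-\theta_e$ for all $e$. By (A3), only $m=1$ needs attention, and then $\theta_e=c_e$. If $a_e>1-c_e$, change the status to $0$ on the true outcomes with the largest scores, randomizing among ties, until $a_e=1-c_e$.

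This replaces $\mathbb P(H_e=1,Q_e\le u)$ by its minimum with $1-c_e$. For $u\le c_e$ the new value is still at least $(1-c_e)\mathbb P(Q_e\le u)$, so (A2) persists. The set $R$ is unchanged and $K$ cannot increase, so $\Phi$ cannot decrease.

*Reference law.* Call an edge *absent* if all its scores are $\infty$. Under the reference law for $e$, the scores follow the law of $Q_e$ given $H_e=1$ with probability $a_e/(1-\theta_e)$, and otherwise the edge is absent. The status is an independent Bernoulli$(1-\theta_e)$ variable.

If all edges independently have their reference laws, then given the scores each accepted walk is true with probability at least $\Lambda$. Hence $\mathbb E[K\mid Q]\ge\Lambda|R|$ and $\mathbb E\Phi\le0$. It remains to show that giving one edge its reference law cannot decrease $\mathbb E\Phi$.

*Replacement.* Fix the statuses and scores of all edges except $e$, and drop the subscript $e$. Let $\phi_h(x)$ be the value of $\Phi$ when $e$ has status $h$ and scores $x$. Let $\phi_*,R_*,K_*$ be the values of $\Phi,R,K$ when $e$ is absent. Let $R_i(u)$ be the set of labels of walks through $e$ that are accepted using score $i$ of $e$, when that score equals $u$. This set shrinks as $u$ grows and is empty for $u>c$.

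If $e$ has status $0$, then $K=K_*$ and $R=R_*\cup\bigcup_iR_i(x^i)$. Thus $\phi_0(x)=g(|R|)$, where $g(N)=\Lambda1\{N>0\}-K_*/\max(N,1)$. Because $|R_*|\ge K_*$, the function $g$ is nondecreasing and concave on the integers $N\ge|R_*|$. Define

$$\psi(x)=\phi_0(x)-\phi_*,\qquad\psi_i(u)=g(|R_*\cup R_i(u)|)-g(|R_*|).$$

A nondecreasing concave function that vanishes at zero is subadditive. Therefore

$$\max_i\psi_i(x^i)\le\psi(x)\le\sum_i\psi_i(x^i).$$

Put $\omega=c/(1-c)$. Condition (A2) says that $\mathbb P(H=0,Q^i\in I)\le\omega\,\mathbb P(H=1,Q^i\in I)$ for $I=[0,u]\subseteq[0,c]$. By taking limits, the same holds for $I=[0,u)$. Each $\psi_i$ is nonnegative, nonincreasing and zero above $c$, so its nonempty positive level sets are such intervals. Integrating over levels gives

$$\mathbb E[(1-H)\psi(Q)]\le\omega\sum_i\mathbb E[H\psi_i(Q^i)]\le m\omega\,\mathbb E[H\psi(Q)].$$

Since $m\omega=\theta/(1-\theta)$,

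$$\mathbb E\phi_H(Q)-\phi_*\le\frac1{1-\theta}\,\mathbb E\Big[H\big\{(1-\theta)(\phi_1(Q)-\phi_*)+\theta(\phi_0(Q)-\phi_*)\big\}\Big].$$

The right side is exactly the mean of $\Phi-\phi_*$ under the reference law. Average over the other edges using (A1), and replace the edges one at a time. ∎

**S1.3. Exact identities.** For a path with observed statistics $t_1,\dots,t_r$, let $\tilde q$ be the infimum, over thresholds $\alpha_s\ge t_s$, of the probability that the path is false given that $T_s\le\alpha_s$ for all $s$. The theorem of [1] states that $\tilde q\le\sum_sq_s$, where $q_s$ is the $q$-value of $t_s$.

**Proposition 1.**

*(a) Under the hypotheses of [1], $\tilde q=1-\prod_s(1-q_s)$.*

*(b) Suppose each pair has one statistic, the pairs $(T_e,H_e)$ are independent, and $\mathbb P(H_e=0\mid T_e\le\alpha)=c$ for all $e$. Accept the length-$r$ paths whose statistics are all at most $\alpha$. Then the pFDR of the accepted paths is $1-(1-c)^r$. This is also the probability that any given path is false, given that it is accepted.*

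*Proof.* (a) By independence, the conditional probability that the path is true is $\prod_s(1-\pi_s(\alpha_s))$. The thresholds can be optimized separately.

(b) Given all the indicators $1\{T_e\le\alpha\}$, the statuses are independent, and each selected edge is false with probability $c$. Each accepted path is therefore false with conditional probability $1-(1-c)^r$. Average over the accepted paths. ∎

## S2. Limitations of $q$-value thresholds

**S2.1. Sharpness.** The *sum rule* accepts a path if the $q$-values of its edges sum to at most $c\in(0,1)$, using the smallest of the $m$ values on each edge.

**Proposition 2.**

*(a) Over all $p$ and all models satisfying (A1)–(A3), the supremum of the pFDR of the sum rule is $1-(1-\theta)^r$. This holds both for paths of length $r$ and for the local graph of radius $r$.*

*(b) There is a model with iid edges and $m=1$ in which every path of length $r$ is false with probability $rc/(1+(r-1)c)$, given that the sum rule accepts it.*

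*Proof.* (a) The upper bound is Theorem 1. For $r=1$, a single edge with the law described below attains it, so let $r\geq2$. Take a tree with spine $z_0,\dots,z_{r-1}$ and target $z_0$. To each $z_i$ with $i\ge1$, attach $b^i$ disjoint pendant paths of $r-i$ edges. Pairs outside the tree are false with certainty and have $q$-value $1$.

Each tree edge is independently true with probability $1-\theta$, and then all its statistics equal $0$. Otherwise one statistic, chosen uniformly, equals $1$ and the rest equal $2$. Then $\pi(0)=0$, $\pi(1)=c$ and $\pi(2)=\theta\geq c$. So the smallest $q$-value is $0$ on true edges and $c$ on false ones. A path in the tree is accepted exactly when it has at most one false edge.

Let $b\to\infty$, and consider two cases.

- If the spine is true, the $b^{r-1}$ paths through $z_{r-1}$ are all accepted and outnumber the rest. The FDP tends to $\theta$.
- If the first false spine edge enters $z_i$, at least $(1-o_P(1))(1-\theta)^{r-i}b^i$ false paths are accepted. There are only $O(b^{i-1})$ true paths, so the FDP tends to $1$.

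Hence the pFDR tends to $(1-\theta)^{r-1}\theta+1-(1-\theta)^{r-1}=1-(1-\theta)^r$. The same counts apply to edges, since no edge beyond a false one lies in $E_r(z_0)$.

(b) Let $(T_e,H_e)$ equal $(0,1)$, $(1,0)$ and $(2,0)$ with probabilities $(1-c)/2$, $c/2$ and $1/2$. The $q$-values are $0$, $c$ and $(1+c)/2$. A path is accepted and true with probability $2^{-r}(1-c)^r$. It is accepted and false with probability $2^{-r}rc(1-c)^{r-1}$. ∎

**S2.2. Independence along paths is not enough.**

**Proposition 3.** *Let $0<c<1/4$. Accept the paths of length two from node $1$ whose forward $q$-values sum to at most $2c$. There are models satisfying the hypotheses of [1] for all these paths in which the pFDR is arbitrarily close to $1$.*

*Proof.* Let the edges be present independently with probability $1/2$. For each ordered pair, let $W_j(k)=1$ if the edge is present, and otherwise let $W_j(k)$ be an independent Bernoulli$(c/(1-c))$ variable.

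For $j\ne1$, let the $U_j(k)$ be iid Bernoulli$(a)$, independent of the preceding variables. Define $g_j$ from the $p-2$ variables $U_j(k)$ with $k\notin\{1,j\}$. It equals $a^{3-p}$ if they are all $1$, equals $(1-a)^{3-p}$ if they are all $0$, and is $0$ otherwise. Then $\mathbb E[g_j\mid U_j(k)]=1$ for each $k$.

For small $\varepsilon$, draw the $U_1(j)$ conditionally independently. The success probability is $\varepsilon g_j$ if $\{1,j\}$ is an edge and $\varepsilon$ otherwise. Finally, set $T_j(k)=1-U_j(k)W_j(k)$.

At every node the pairs $(T_j(k),H_j(k))$ are iid over $k$. Because $\mathbb E[g_j\mid U_j(k)]=1$, the two pairs along any path $(1,j,k)$ are independent. The $q$-value is $c$ when $T=0$ and $1/2$ when $T=1$. Thus a path is accepted exactly when both of its statistics vanish.

Fix $j$. The probability that $\{1,j\}$ is false and begins an accepted path is at least $\varepsilon w/2$, where

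$$w=\frac c{1-c}\big(1-(1-a/2)^{p-2}\big).$$

The probability that it is true and begins an accepted path is at most $\frac12\varepsilon\,a^{3-p}a^{p-2}=\varepsilon a/2$. Two or more of the $U_1(j)$ equal $1$ with probability $O(\varepsilon^2)$. Hence $\liminf_{\varepsilon\to0}\mathrm{pFDR}\ge w/(w+a)$. Let $p\to\infty$ and then $a\to0$. ∎

## S3. Control without independence

Fix $G$. For a collection $\Gamma$ of paths of length at most $r$, let $n_{jk}(\Gamma)$ be the number that step from $j$ to $k$. Given capacities $C_{jk}\ge0$, call $\Gamma$ *feasible* if $n_{jk}(\Gamma)\le C_{jk}|\Gamma|$ for all $(j,k)$. Let $M$ be the largest FDP of a feasible collection.

**Theorem 2.**

*(a) For each $k$, let $\mathcal F_k$ be a $\sigma$-field, such as the one generated by all columns of the data except $k$. Suppose that $\mathbb P(P_{jk}\le t\mid\mathcal F_k)\le t$ for all $t$ whenever $\{j,k\}\notin E$. Let $v^k_j\ge0$ be $\mathcal F_k$-measurable with $\sum_jv^k_j\le1$. Then the capacities (2) give $\mathbb EM\le\alpha$.*

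*(b) For each $j$, let $\widehat S_j$ be any estimate of the neighborhood of $j$, with false discovery rate $\mathrm{FDR}_j$. For a constant $\lambda>0$, the capacities $C_{jk}=\lambda1\{k\in\widehat S_j\}/\max(|\widehat S_j|,1)$ give*

$$\mathbb EM\le\lambda\sum_{j\in B_{r-1}(V_0)}\mathrm{FDR}_j.$$

*In both cases, if a feasible collection has distinct last edges, the FDP of those edges as an estimate of $E_r(V_0)$ is at most $M$.*

*Proof.* Every false path has a first false step $(j,k)$. The steps before it are true, so $j\in B_{r-1}(V_0)$. Feasibility therefore gives

$$M\le\sum_{j\in B_{r-1}(V_0)}\ \sum_{k\neq j:\,\{j,k\}\notin E}C_{jk}.$$

In (b), the inner sum is $\lambda$ times the FDP of $\widehat S_j$.

In (a), $f$ is nonincreasing, so $\mathbb E[f(P_{jk})\mid\mathcal F_k]\le\int_0^1f\le1$ for each non-edge. Thus $\mathbb EC_{jk}\le\alpha\,\mathbb E[v^k_j]/p$. Summing first over $j$ and then over $k$ gives $\mathbb EM\le\alpha$.

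The last assertion holds because the last edge of a true path of length at most $r$ lies in $E_r(V_0)$. ∎

The output of Algorithm 1 is feasible by construction. The next lemma shows that the greedy scan loses little.

**Lemma 2.** *Let $\Gamma'$ be a nonempty collection of length-$r$ paths with $n_{jk}(\Gamma')\le C_{jk}|\Gamma'|/K$ for all $(j,k)$, where $K\ge8r$. Then Algorithm 1 returns at least $(1-4r/K)|\Gamma'|$ paths.*

*Proof.* Put $N=\lceil(1-4r/K)|\Gamma'|\rceil$, so that $|\Gamma'|/2\le N\le|\Gamma'|$. Suppose that the scan for this $N$ ends with a collection $\Gamma$ of fewer than $N$ paths.

Each path in $\Gamma'\setminus\Gamma$ was refused, so it has a step $e$ with $n_e(\Gamma)+1>C_eN$. For that step, $C_eN\ge Kn_e(\Gamma')/2\ge2$. Hence $n_e(\Gamma)\ge C_eN/2\ge Kn_e(\Gamma')/4$.

Summing over these steps gives $|\Gamma'\setminus\Gamma|\le4r|\Gamma|/K\le4r|\Gamma'|/K$. Therefore $|\Gamma|\ge N$, a contradiction. ∎

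## S4. The Gaussian detection threshold

**S4.1. Regression tests.** Let the data be $n\ge p$ independent draws from $\mathcal N(0,\Theta^{-1})$, with columns $\mathbf X_1,\dots,\mathbf X_p$. Put $\nu=n-p+1$ and $\rho_{jk}=-\Theta_{jk}/\sqrt{\Theta_{jj}\Theta_{kk}}$. All $p$-values come from two-sided $t$-tests without intercept.

**Lemma 3.** *In the regression of $X_k$ on the other variables, the $t$-statistic for $X_j$ has the law of*

$$\frac{Z+\rho_{jk}(1-\rho_{jk}^2)^{-1/2}\chi_{\nu+1}}{\chi_\nu/\sqrt\nu},$$

*where $Z\sim\mathcal N(0,1)$ and the two chi variables are independent. If $\rho_{jk}=0$, then $P_{jk}$ is uniform given the other columns. If $x\to\infty$ and $x^2=o(\nu)$, a statistic of magnitude $x$ has $p$-value $\exp(-(1+o(1))x^2/2)$.*

*Proof.* Given the other columns, $\mathbf X_k$ follows a Gaussian linear model with noise variance $1/\Theta_{kk}$ and coefficient $-\Theta_{jk}/\Theta_{kk}$ on $\mathbf X_j$. The residual sum of squares of $\mathbf X_j$ on the remaining $p-2$ columns has the law of $\chi^2_{\nu+1}/(\Theta_{jj}(1-\rho_{jk}^2))$. The first two claims follow from the usual distribution of the $t$-statistic.

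For fixed $\zeta\in(0,1)$ and large $\nu$, splitting on the value of $\chi^2_\nu/\nu$ gives

$$\tfrac12\mathbb P(|Z|>x\sqrt{1+\zeta})\le\mathbb P(|t_\nu|>x)\le\mathbb P(|Z|>x\sqrt{1-\zeta})+e^{-\zeta^2\nu/4}.$$

Since $\zeta$ is arbitrary, the last claim follows. ∎

**S4.2. Power of Algorithm 1.** From now on $V_0=\{1\}$, the constants $r\geq 1$ and $\delta>0$ are fixed, and $p\to\infty$. Let $1\le d\le p^{1-\delta}$ and $L=\log(p/d)$.

**Theorem 3.** *Fix $\epsilon\in(0,1)$ and assume $\log p=o(\nu)$. Let $\Gamma_0$ be a nonempty collection of true paths of length $r$ that end at distance $r$ from node $1$. Suppose that:*

1. *all nodes of $B_{r-1}(1)$ have degree at most $\Delta=dp^{o(1)}$;*
2. *for each $s$, no edge is step $s$ of more than $d^{-s}p^{o(1)}|\Gamma_0|$ paths of $\Gamma_0$;*
3. *$\nu\rho_{jk}^2\ge(2+\epsilon)L$ for all edges on these paths.*

*Then Algorithm 1 with $\alpha=1/\log p$ has $\mathrm{FDR}\le\alpha$ and reports at least $(1-o_P(1))|\Gamma_0|$ true paths.*

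For any graph with $|B_r(1)|=p^{o(1)}$, conditions 1 and 2 hold with $d=1$.

*Proof.* The FDR bound follows from Theorem 2(a) and Lemma 3.

Put $\eta=\epsilon/4$ and $\tau=(d/p)^{1+\eta}$. By Lemma 3, a pair satisfying condition 3 has $|t|\ge\sqrt{(2+3\epsilon/4)L}$ with probability $1-o(1)$, uniformly. Its $p$-value is then at most $\tau$ for large $p$.

Call $(j_0,\dots,j_r)\in\Gamma_0$ *good* if

- $P_{j_{s-1}j_s}\le\tau$ for all $s$, and
- $\mathrm{rk}^{j_s}_{j_{t-1}}(j_t)\le\Delta+d$ for all $1\le t<s\le r$.

To check the second condition, put $i=j_{t-1}$ and $k=j_s$. Their distances from node $1$ differ by at least two, so $\Theta_{ik}=0$. After deleting $X_k$, the precision matrix is

$$\Theta_{-k,-k}-\Theta_{-k,k}\Theta_{k,-k}/\Theta_{kk}.$$

Row $i$ is unchanged and no diagonal entry increases. Thus $i$ has the same neighbors, and its partial correlations with them do not decrease in magnitude.

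In the regression of $X_i$ without $X_k$, the $p$-value of $j_t$ is therefore at most $\tau$ with probability $1-o(1)$. The expected number of non-neighbors with $p$-value at most $\tau$ is at most $p\tau=o(d)$. By Markov's inequality, the rank of $j_t$ is at most $\Delta+d$ with probability $1-o(1)$.

Each path is thus good with probability $1-o(1)$, uniformly. By Markov's inequality again, the collection $\Gamma'$ of good paths has size $(1-o_P(1))|\Gamma_0|$.

At step $s$ of a good path, (4) gives a weight of at least $d^{-(s-1)}p^{-o(1)}$. Also $f(\tau)\ge(p/d)^{1+\eta}p^{-o(1)}$. The capacity of that step is therefore at least

$$d^{-s}(p/d)^\eta p^{-o(1)}.$$

Along a shortest path from node $1$, an edge can occupy only one position $s$. By condition 2, Lemma 2 applies with $K=p^{\delta\eta/2}$, with probability tending to one. So the algorithm reports at least $(1-o_P(1))|\Gamma_0|$ paths. Its FDP tends to zero in probability because $\alpha\to0$. ∎

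**S4.3. Matching lower bounds.** Take a complete $d$-ary tree of depth $r$ with at most $p/2$ nodes. Label its root $1$, and give its other nodes distinct labels chosen uniformly from $\{2,\dots,p\}$.

Let $\xi_1,\dots,\xi_p$ be iid standard normal. Put $X_k=aX_j+\xi_k$ if $k$ has parent $j$, and $X_k=\xi_k$ otherwise. The graph of $X$ is the tree together with isolated nodes, and its edges have partial correlations between $a/(1+da^2)$ and $a$.

A procedure reports paths of length $r$ from node $1$. Let TPR be the fraction of the $d^r$ true paths that it reports. Probabilities below include the random labeling.

**Theorem 4.** *Suppose that $p/n\to0$, $a>0$ and $na^2/L\to\beta\in(0,\infty)$.*

*(a) If $\beta>2$, Algorithm 1 with $\alpha=1/\log p$ has $\mathrm{FDR}\to0$ and $\mathbb E[\mathrm{TPR}]\to1$.*

*(b) If $\beta<2$, every procedure has $\mathbb E[\mathrm{TPR}]\le\mathrm{FDR}+o(1)$.*

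*(c) Let $d$ be fixed, $r\ge2$ and $\beta<4$. Consider a procedure that sees only the matrix $(P_{jk})$. Suppose it has $\mathrm{FDR}\le\alpha$ for every graph and every joint law under which the $p$-values of non-edges are marginally valid. Then it reports any path at all with probability at most $\alpha+o(1)$.*

*Proof.* (a) We have $da^2\to0$ and $\nu/n\to1$. Apply Theorem 3 to the collection of all true paths of length $r$.

(b) Put $u=\lceil dL\rceil$. For a leaf with label $k$ and parent label $j$, define $Z_l=\langle\mathbf X_j,\mathbf X_l\rangle/\|\mathbf X_j\|$. Call the leaf *hidden* if at least $u$ isolated nodes $l$ have $Z_l\ge Z_k$.

Given the labeling and $\mathbf X_j$, we have $Z_k\sim\mathcal N(a\|\mathbf X_j\|,1)$, and the $Z_l$ of isolated nodes are iid standard normal. Moreover $a^2\|\mathbf X_j\|^2=(\beta+o_P(1))L$.

Fix $\beta'\in(\beta,2)$. With probability tending to one, $Z_k\le\sqrt{\beta'L}$. The number of isolated nodes above this level is binomial, with mean at least $d\,e^{(1-\beta'/2-o(1))L}$, which is much larger than $u$. So each leaf is hidden with probability $1-o(1)$. The number $S'$ of leaves that are not hidden is therefore $o_P(d^r)$.

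Let $N$ be the number of reported paths, and let $S$ be the number of hidden leaves whose true path is reported. Fix a leaf $x$ with parent label $j$. Condition on the data, on any randomization in the procedure, and on the labels of all other tree nodes. The label of $x$ then equals each unused label $l$ with probability proportional to $\exp(a\langle\mathbf X_j,\mathbf X_l\rangle)$.

A label that would make $x$ hidden has at least $u$ competitors that are at least as probable, so its probability is at most $1/u$. Let $N_x$ count the reported paths that begin with the true path to the parent of $x$. The conditional probability that $x$ contributes to $S$ is at most $N_x/u$. Since $\sum_xN_x\le dN$,

$$\mathbb E\Big[\frac S{\max(N,1)}\Big]\le\frac du\to0.$$

Fix $\eta>0$. On the event that $\mathrm{TPR}\ge\eta$ and $S'\le\eta d^r/2$, at most $2S$ reported paths are true, so $\mathrm{FDP}\ge1-2S/N$. Hence $\mathrm{FDR}\ge\mathbb P(\mathrm{TPR}\ge\eta)-o(1)$. Since $\eta$ is arbitrary, (b) follows.

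(c) Fix $\beta'\in(\beta,4)$ and put $t_0=p^{-\beta'/2}$. Let $A$ be the event that all tree edges have $p$-values above $t_0$. The number of tree edges is bounded, so Lemma 3 gives $\mathbb P(A)\to1$.

A given pair not containing node $1$ is a tree edge with probability $\pi_*=O(p^{-2})$. Put $\zeta=\pi_*/t_0$, which tends to zero.

Define a new law $\mathbb P'$ for the matrix of $p$-values. Draw the matrix from the tree model. Replace all its entries by $1$ if $A$ fails, and also, independently, with probability $\zeta$. For a pair not containing node $1$ and for $t<1$,

$$\mathbb P'(P_{jk}\le t)\le(1-\zeta)\big(t+\pi_*1\{t\ge t_0\}\big)\le(1-\zeta)(1+\zeta)t\le t.$$

Thus $\mathbb P'$ is a valid law for the star in which node $1$ is joined to all other nodes. In that graph, every path of length $r\ge2$ from node $1$ is false. Therefore

$$\alpha\ge\mathbb P'(\text{a path is reported})\ge(1-\zeta)\big(\mathbb P(\text{a path is reported})-\mathbb P(A^c)\big),$$

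which proves (c). ∎

The constant $4$ in (c) is exact: by Lemma 3, a Bonferroni correction over all pairs recovers the tree with probability $1-\alpha-o(1)$ when $\beta>4$.
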